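\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Cen}{\mathcal{C}}

\begin{document}

\title{The nilpotency of 5-Engel Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof, using no computer, that 5-Engel Lie algebras of
characteristic zero or characteristic $p>7$ are nilpotent, with a bound on the
class which does not depend on the field. Vaughan-Lee has shown by machine
that the class is at most 11. We cover the same characteristics, but we do not
recover the number 11. The proof constructs a trace on the operators of a
minimal counterexample, and its linear algebra is confined to systems of at
most three equations. We also deduce that finite 5-Engel $p$-groups with $p>7$
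have bounded class.
\end{abstract}

\section{Introduction}

An $n$-Engel Lie algebra is one in which $\ad(x)^n=0$ for every element $x$.
Zel'manov \cite{zel} proved that in characteristic zero these algebras are
nilpotent. His theorem extends to all sufficiently large characteristics, but
it does not identify the exceptional primes. Exceptions do occur: for each
prime $p\geq5$ Razmyslov \cite{raz} constructed an insoluble $(p-2)$-Engel Lie
algebra of characteristic $p$. For $n=4$ there are no exceptions beyond $5$,
and Traustason \cite{tra} showed that the class is then at most 7. For $n=5$,
Vaughan-Lee \cite{vl1} proved that the class is at most 11 in characteristic
zero and in every characteristic $p>7$. His proof rests on 42 machine
calculations in Lie superalgebras, some involving matrices with thousands of
columns, and it treats characteristic 11 separately. Here we prove the
following by hand.

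\begin{theorem}\label{main}
There is an integer $c$ such that every $5$-Engel Lie algebra over a field of
characteristic zero or characteristic $p>7$ is nilpotent of class at most $c$.
\end{theorem}

\emph{This falls short of the main theorem of \cite{vl1}, which says that we
can take $c=11$.} Our argument is by minimal counterexample and gives no
numerical value for $c$. So the bound 11 still depends on the calculations in
\cite{vl1}. What we obtain is nilpotency for the full range of primes, for
which I know of no earlier proof without a computer. Razmyslov's example shows
that $p=7$ cannot be included.

The proof of Theorem \ref{main} quotes just two results, both proved by hand.

\begin{itemize}
\item (Higgins \cite{hig}.) A soluble $n$-Engel Lie algebra of characteristic
zero or characteristic $p>n$ is nilpotent.
\item (Putcha \cite{put}.) A 4-Engel Lie algebra of characteristic zero or
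characteristic $p>5$ is nilpotent.
\end{itemize}

Several of the methods are borrowed. The operator identities of Section 2 are
derived as in \cite{hig}, and Lemma \ref{thick} is in the spirit of
Kostrikin's work on thick sandwiches \cite{kos}. In Section 3 we show that
each element generates a nilpotent ideal. The study of this property goes back
to Higman \cite{hgm} (see also \cite{tra}), and for 5-Engel Lie algebras the
best possible bounds were found by computer in \cite{vl2}. Section 4 is a form
of the standard reduction to the verbally prime case, which was recently
applied to Engel Lie algebras by d'Elb\'ee and Traustason \cite{det}. The
trace in Section 5 is the Razmyslov--Zubrilin trace (see \cite{kbr}), with
symmetric variables in place of alternating ones. In Section 6 we use it to
show that in a minimal counterexample $\ad(x)^4$ commutes with every $\ad(y)$,
and a contradiction follows in a few lines.

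There is a corresponding result for groups satisfying the law
$[x,y,y,y,y,y]=1$. Here too \cite{vl1} has an explicit bound, namely 10, which
we do not recover.

\begin{theorem}\label{groups}
With $c$ as in Theorem \ref{main}, every locally nilpotent $5$-Engel $p$-group
with $p>7$ is nilpotent of class at most $c$.
\end{theorem}

\section{Operator identities}

Let $L$ be a 5-Engel Lie algebra over a field $F$ in which $2,3,5,7$ are
invertible. The Engel identity is equivalent to its linearization, so we may
extend scalars and assume that $F$ is infinite. Lie products are left-normed
and operators act on the right. For elements $a,b,x,y,\ldots$ of $L$ we write
$A,B,X,Y,\ldots$ for $\ad(a),\ad(b),\ad(x),\ad(y),\ldots$. Thus
$aXY=[a,x,y]$.

Put $e_i=X^iYX^{4-i}$. Linearizing $X^5=0$ gives
\begin{equation}\label{e1}
e_0+e_1+e_2+e_3+e_4=0.
\end{equation}
In particular $\sum_i yX^iAX^{4-i}=0$ for all $a$, and so
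$\sum_i\ad(yX^i)X^{4-i}=0$. Since
$\ad(yX^i)=\sum_j(-1)^j\binom{i}{j}X^jYX^{i-j}$, this says that
\begin{equation}\label{e2}
5e_0-10e_1+10e_2-5e_3+e_4=0.
\end{equation}
We also record the case $i=4$ of the expansion just used:
\begin{equation}\label{e3}
e_0-4e_1+6e_2-4e_3+e_4=\ad(yX^4).
\end{equation}

If $H$ is a subalgebra of $L$, let $\E=\E(H)$ be the span of all products
$Y_1\cdots Y_n$ with $n\geq1$ and $y_i\in H$, acting on $L$. Let $\E_k$ be the
span of those with $n\leq k$. We take $H=L$ unless we say otherwise.

\begin{lemma}\label{span}
The space $\E_k$ is spanned by the powers $Y^j$ with $y\in H$ and
$1\leq j\leq k$. Also $\E=\E_4$, and $[\E,Y]\leq\E_3$ for all $y\in H$.
\end{lemma}

\begin{proof}
Modulo shorter products, $Y_1\cdots Y_n$ is symmetric in its factors. So for
$n\leq5$ it is congruent to a linear combination of $n$-th powers. Since fifth
powers vanish, this gives the first two statements, which are classical.

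Modulo $\E_3$ we have $e_i-e_{i+1}\equiv\nu$, where $\nu=X^3\ad([y,x])$. So
$e_i\equiv e_2+(2-i)\nu$, and (\ref{e1}) and (\ref{e2}) become $5e_2\equiv0$
and $e_2+3\nu\equiv0$. Hence $[X^4,Y]=e_4-e_0\in\E_3$. Clearly
$[\E_3,Y]\leq\E_3$, and the last statement follows.
\end{proof}

Let $\Cen$ be the centralizer of $[L,L]$ in $L$. It is an ideal, and it is
soluble because it centralizes $[\Cen,\Cen]$.

\begin{lemma}\label{thick}
Let $u_1,v_1,\ldots,u_r,v_r\in L$, and put
$\theta(\alpha)=\sum_i[u_i\alpha,v_i]$. If $\theta(1)=0$ and $\theta(\E_2)=0$,
then $\theta(\E)\leq\Cen$.
\end{lemma}

\begin{proof}
The map $\tau(x,y,z)=\theta(XYZ)$ is symmetric. Replace $(x,y)$ by $(y,v_i)$
in (\ref{e1}) and (\ref{e2}), apply the results to $u_i$, and sum over $i$.
This gives
\[
\theta(Y^4)+\theta(Y^3)Y=0,\qquad \theta(Y^4)-5\theta(Y^3)Y=0.
\]
So $\theta(Y^4)=0$ and $\tau(y,y,y)Y=0$. By Lemma \ref{span} it remains to
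show that the values of $\tau$ lie in $\Cen$.

Put $\theta_n=\theta(Y^nZY^{3-n})$ for $0\leq n\leq3$, and put
$w=\tau(y,y,[y,z])$. Then $\theta_{n+1}-\theta_n=w$. Linearizing the two
equations just obtained gives $\sum\theta_n=0$, so that
$\theta_n=(n-\frac32)w$, and also
\[
3\tau(y,y,z)Y+\tau(y,y,y)Z=0.
\]
Now replace $(x,y)$ by $(y+\lambda v_i,z)$ in (\ref{e2}), take the coefficient
of $\lambda$, apply it to $u_i$, and sum over $i$. Only the words with $V_i$
in the fourth or fifth place contribute, and we get
\[
(5\theta_0-10\theta_1+10\theta_2-5\theta_3)+5\tau(y,y,z)Y+\tau(y,y,y)Z=0.
\]
The bracket equals $-5w$, and so $\tau(y,y,y)Z=-\frac{15}{2}w$. Regard $\tau$
as a linear map on the $L$-module $L\otimes L\otimes L$. Then the
linearization of the last equation reads
\[
[\tau(m),z]=-\tfrac52\,\tau(m\cdot z)\qquad(m\in L\otimes L\otimes L).
\]
Hence $[\tau(m),[y,z]]=-\frac52\tau(m\cdot[y,z])$. But also
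\[
[\tau(m),[y,z]]=\tau(m)(YZ-ZY)=\tfrac{25}{4}\,\tau(m\cdot[y,z]).
\]
The two coefficients differ by $\frac{35}{4}$, and so $[\tau(m),[y,z]]=0$.
\end{proof}

\begin{lemma}\label{swap}
Suppose that $[u,v]=0$ and that $[u,y,v]=0$ for all $y\in L$. Then
\[
f(u,v,a_3,\ldots,a_n)+f(v,u,a_3,\ldots,a_n)\in\Cen
\]
for every multilinear Lie polynomial $f$ and all $a_3,\ldots,a_n\in L$.
\end{lemma}

\begin{proof}
Since $Y$ is a derivation we have $[uY,v]=[u,vY]=0$, and then
$[uY^2,v]=-[uY,vY]=[u,vY^2]$. So Lemma \ref{thick} applies to
$\theta(\alpha)=[u\alpha,v]+[v\alpha,u]$. This is enough, because $f$ is a
linear combination of left-normed products beginning with its first variable.
\end{proof}

\section{The ideal generated by an element}

\begin{lemma}\label{ideal}
For each $x\in L$, the ideal $\Id(x)$ generated by $x$ is nilpotent.
\end{lemma}

\begin{proof}
By Higgins's theorem we need only show that $\Id(x)$ is soluble, and for this
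we may factor out soluble ideals of $L$ a finite number of times. The element
$x$ is fixed throughout, while $a,b,y$ range over $L$.

\medskip
\noindent\emph{Step 1. We may assume that $X^4=0$.}
Put $q_i=X^iYX^{5-i}$. Multiplying (\ref{e1}) by $X$, and (\ref{e2}) by $X$ on
each side in turn, we obtain
\begin{align*}
q_1+q_2+q_3+q_4&=0,\\
-10q_1+10q_2-5q_3+q_4&=0,\\
5q_1-10q_2+10q_3-5q_4&=0.
\end{align*}
The coefficients of $q_1,q_2,q_4$ have determinant $-35$, and the solution is
$q_1=q_2=-3q_3$, $q_4=5q_3$. So $q_1,\ldots,q_4$ are scalar multiples of one
another. As $q_1X=0$, it follows that $X^iYX^j=0$ whenever $i+j\geq6$.

Let $u=aX^4$ and $v=bX^3$, so that $V=BX^3-3XBX^2+3X^2BX-X^3B$. Then $X^4V=0$
and
\[
X^4YV=X^4YBX^3-3X^4YXBX^2.
\]
The second term is a multiple of $XYX^4BX^2=0$. Eliminating $e_3$ from
(\ref{e1}) and (\ref{e2}) gives $6X^4Y=-10e_0+5e_1-15e_2$. So the first term
is a multiple of $X^2YX^2BX^3$, and hence of $X^2YX^4BX=0$. Thus Lemma
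\ref{swap} applies to $u$ and $v$. Since $uX=0$, it gives
\[
[aX^4\alpha,bX^4]=[u\alpha,vX]+[v\alpha,uX]\in\Cen
\]
for $\alpha=1$ and for all $\alpha\in\E$. So the ideal generated by $LX^4$ is
abelian modulo $\Cen$, and we factor it out.

\medskip
\noindent\emph{Step 2. If $S\subseteq\Id(x)$, and $uX=uYX=0$ for all $u\in S$
and all $y$, then the ideal $J$ generated by $S$ is soluble.}
Let $f$ be multilinear and let $u\in S$. Three applications of Lemma
\ref{swap} show that, modulo $\Cen$,
\[
f(u,x,x,\ldots)\equiv-f(x,u,x,\ldots)\equiv f(x,x,u,\ldots)
\equiv-f(u,x,x,\ldots).
\]
So $[J,J,J]\leq[J,\Id(x),\Id(x)]\leq\Cen$.

\medskip
\noindent\emph{Step 3. We may assume that $X^3=0$.}
Since $X^4=0$, equations (\ref{e1}) and (\ref{e3}) give $e_2=0$ and
$e_3=-e_1$, and then (\ref{e2}) gives $e_1=0$. So all the $e_i$ vanish, and we
apply Step 2 to $S=LX^3$.

\medskip
\noindent\emph{Step 4. We may assume that $X^2YX=0$.}
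From $\ad(yX^3)=0$ we get $X^2YX=XYX^2$. So the three operators $XYX^2YX$,
$X^2YXYX$ and $XYXYX^2$ have a common value $\rho$. Put $\sigma=X^2Y^2X^2$.
Replace $x$ by $x+\lambda y$ in (\ref{e1}) and (\ref{e2}), take the
coefficient of $\lambda$, and multiply on the right by $X$. All words other
than these four vanish, and we get
\[
6\rho+2\sigma=0,\qquad(-9+11-15)\rho+5\sigma=0.
\]
So $28\rho=0$, and $aX^2BXYX$ is skew-symmetric in $b$ and $y$. It is also
symmetric in $a$ and $b$, because $aX^2BX=[aX^2,bX]$ and
\[
0=[a,b]X^3=3[aX^2,bX]-3[bX^2,aX].
\]
A trilinear map with these two symmetries is zero. So Step 2 applies to the
set of all elements $aX^2BX$.

\medskip
Now Step 2 applies to $S=LX^2$, so we may assume that $X^2=0$. Then
$xYX=-yX^2=0$, and Step 2 applies to $S=\{x\}$.
\end{proof}

\section{Relatively free Lie algebras}

Suppose that some 5-Engel Lie algebra over $F$ is not nilpotent. In the free
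Lie algebra of countably infinite rank, consider the fully invariant ideals
which contain the 5-Engel identity but contain none of the products
$[x_1,\ldots,x_n]$ of distinct free generators. By Zorn's lemma there is a
maximal one. From now on $L$ denotes the quotient by this ideal. So $L$ is not
nilpotent, but every proper subvariety of the variety generated by $L$ is
nilpotent. We shall reach a contradiction in Section 6.

By a \emph{generator} we mean one of the free generators of $L$, and we call
it \emph{new} if it does not occur in the elements under discussion. Every
equation in $L$ remains true when elements of $L$ are substituted for the
generators. As $F$ is infinite, $L$ is multigraded, and for each generator $x$
and each $u\in L$ there is a derivation of $L$ which sends $x$ to $u$ and
kills the other generators. We call it the derivation $x\mapsto u$.

In the next two lemmas $f(v)$ is a non-zero element of $L$ which is linear in
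the generator $v$. It may involve other generators as well.

\begin{lemma}\label{cancel}
If $u\neq0$, and $u$ has no generator in common with $f(v)$, then $f(u)\neq0$.
\end{lemma}

\begin{proof}
Let $J$ be the span of the values of $u=u(x_1,\ldots,x_n)$ in $L$. It is an
ideal, since $[u(a_1,\ldots,a_n),y]$ is the coefficient of $\lambda$ in
$u(a_1+\lambda a_1Y,\ldots,a_n+\lambda a_nY)$. The algebra $L/J$ satisfies the
identity $u=0$, and so it is nilpotent. If $f(u)=0$ then $J$ satisfies the
identity $f=0$, and so it too is nilpotent. But then $L$ is soluble, and hence
nilpotent by Higgins's theorem, which is a contradiction.
\end{proof}

Taking $f(v)=[v,[y,z]]$ we see that $\Cen=0$. In particular $L$ has trivial
centre. By Lemma \ref{ideal} there is a largest integer $d$ such that some
non-zero product of generators has $d$ entries equal to the same generator.
By Putcha's theorem $L$ is not 4-Engel, so
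\[
d\geq4.
\]
Upper bounds for $d$ will come from the following lemma. For a generator $x$,
let $I_m$ be the span of the products of generators with at least $m$ entries
$x$.

\begin{lemma}\label{degree}
Suppose that $f(v)$ is homogeneous of degree $k\leq4$ in $x$, and that
$f(I_m)=0$. Then $d<k+m$.
\end{lemma}

\begin{proof}
Let $z$ be new, let $D$ be the derivation $x\mapsto z$, and put
$f_j(v)=f(v)D^j$. Since
\[
f_j(u)D=f_{j+1}(u)+f_j(uD),
\]
induction gives $f_j(I_{m+j})=0$. Now $f_k$ is $k!$ times the element obtained
from $f$ by writing $z$ for $x$. So it is non-zero and does not involve $x$.
By Lemma \ref{cancel}, every product of $x$ and new generators with at least
$k+m$ entries $x$ is zero.
\end{proof}

\section{Traces}

Choose a non-zero element $g\in L$ which is homogeneous of degree $d$ in a
generator $t$. Let $g'(v)$ be its image under the derivation $t\mapsto v$,
where $v$ is new. By the definition of $d$ we have $[g,t]=0$. So
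$[g'(v),t]=-[g,v]\neq0$, and hence $g'(v)\neq0$.

Let $H$ be the subalgebra generated by the generators which do not occur in
$g$. For $\alpha\in\E(H)$ we define
\[
\tr(\alpha)=g'(t\alpha)\in L.
\]

\begin{lemma}\label{trace}
Let $\beta\in\E(H)$ and $y\in H$.
\begin{enumerate}
\item[(i)] $\tr(\alpha\beta)=\tr(\beta\alpha)$ for all $\alpha\in\E(H)$.
\item[(ii)] $\tr(Y)=0$.
\item[(iii)] If $\tr(\alpha\beta)=0$ for all $\alpha\in\E(H)$, then $\beta=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h$ be a copy of $g$ written in new generators, with $s$ in place of $t$,
and let $h'$ be the corresponding copy of $g'$.

(i) The derivations $s\mapsto t\alpha$ and $t\mapsto s\beta$ both kill
$[g,h]$, because the images have degree $d+1$ in $t$ and in $s$ respectively.
Their commutator sends $t$ to $-t\alpha\beta$ and $s$ to $s\beta\alpha$. Hence
\[
[\tr(\alpha\beta),h]=[g,h'(s\beta\alpha)].
\]
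This argument is also valid for $\alpha=1$. Replacing $(\alpha,\beta)$ by
$(1,\beta\alpha)$ leaves the right hand side unchanged, so
$[\tr(\alpha\beta)-\tr(\beta\alpha),h]=0$. Now apply Lemma \ref{cancel},
recalling that $L$ has trivial centre.

(ii) By (i), $\tr(\ad([y,z]))=0$ for generators $y,z$ of $H$. Again apply
Lemma \ref{cancel}.

(iii) The element $w=g'(h\beta)$ has degree $d-1$ in $t$ and degree $d$ in
$s$. So it is killed by the derivation $t\mapsto s$. We can write
$h'(t)=t\alpha$ with $\alpha\in\E(H)$, and so the derivation $s\mapsto t$
sends $w$ to $\tr(\alpha\beta)=0$. Up to sign, the commutator of these two
derivations multiplies $w$ by the difference of its degrees in $s$ and $t$,
which is 1. So $w=0$. Lemma \ref{cancel} now gives $h\beta=0$, and then
$v\beta=0$ for a new generator $v$. So $\beta=0$.
\end{proof}

\section{The calculations}

We first show that $d=4$. The argument depends on whether $L$ satisfies the
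identity
\begin{equation}\label{e4}
e_0-5e_1+10e_2-10e_3+5e_4=0,
\end{equation}
which is obtained by writing each word in (\ref{e2}) backwards.

\begin{lemma}\label{rev}
If $L$ satisfies (\ref{e4}) then $d=4$.
\end{lemma}

\begin{proof}
Subtracting (\ref{e2}) from (\ref{e4}) gives $5(e_3-e_1)=4(e_4-e_0)$. Adding
them, and using (\ref{e1}), gives $35(e_1+e_3)=-14(e_0+e_4)$. From these
equations, with (\ref{e1}) and (\ref{e3}), we obtain
\begin{align}
5X^3YX&=X^4Y-3YX^4,\label{r1}\\
5XYX^3&=YX^4-3X^4Y,\label{r2}\\
\ad(yX^4)&=-X^4Y-YX^4.\label{r3}
\end{align}
The first two give $5X^4YX=-3XYX^4$ and $5XYX^4=-3X^4YX$, so that
\begin{equation}\label{r4}
X^4YX=XYX^4=0.
\end{equation}
Evaluating $XYX^3ZX$ by (\ref{r2}), and again by (\ref{r1}), we now find that
$X^4YZX=XYZX^4$. Put
\[
\omega(a,y,z)=aX^4YZX=aXYZX^4.
\]
By (\ref{r4}) this is symmetric in $y$ and $z$. Since $aXY-yXA=[a,y]X$,
equation (\ref{r4}) shows that it is also symmetric in $a$ and $y$. Now
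(\ref{r3}) gives $[aXY,zX^4]=-\omega(a,y,z)$, whereas direct expansion gives
\[
[aXY,zX^4]=-zX^4(AXY-XAY-YAX+YXA)=\omega(z,y,a).
\]
So $\omega=0$.

Lemma \ref{thick} therefore applies to $\theta(\alpha)=[aX^4\alpha,x]$. As
$\Cen=0$, it shows that $X^4\alpha X=0$ for all $\alpha\in\E(L)$. Taking
$a,x,v$ to be generators, we see that the non-zero element $f(v)=[aX^4,v]$
vanishes on $I_1$. So $d<5$ by Lemma \ref{degree}.
\end{proof}

\begin{lemma}\label{nonrev}
If $L$ does not satisfy (\ref{e4}) then $d=4$.
\end{lemma}

\begin{proof}
Take $x,y$ to be generators of $H$, and let $\varepsilon\neq0$ be the left
hand side of (\ref{e4}).

\medskip
\noindent\emph{Step 1. $\tr(AB)=0$ for all $a,b\in H$.}
The bilinear map $\kappa(a,b)=\tr(AB)$ satisfies
$\kappa(aZ,b)=-\kappa(a,bZ)$. So (\ref{e2}) implies that
$\kappa(a,b\varepsilon)=0$. Taking $a,b$ to be new generators, we get
$\kappa=0$ from Lemma \ref{cancel}.

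\medskip
\noindent\emph{Step 2. $\tr(X^4)\neq0$.}
Suppose otherwise. Then $\tr(Z^n)=0$ for all $z\in H$ and all even $n\geq2$.
So the multilinear map
\[
\psi_n(z_1,\ldots,z_n)=\tr(Z_1\cdots Z_n)+(-1)^n\tr(Z_n\cdots Z_1)
\]
vanishes whenever its arguments are all equal. Interchanging two adjacent
arguments changes $\psi_n$ by a value of $\psi_{n-1}$. Since $9!$ is
invertible in $F$, it follows by induction that $\psi_n$ is symmetric, and
hence zero, for $n\leq9$. By (\ref{e2}) this gives $\tr(\alpha\varepsilon)=0$
for all $\alpha\in\E_4(H)=\E(H)$, contrary to Lemma \ref{trace}(iii).

\medskip
So if $v$ is a new generator then $f(v)=\tr(X^3V)$ is non-zero, of degree 3 in
$x$. By Lemma \ref{degree} it is enough to prove that $f(I_2)=0$. For the rest
of the proof we form $\E$ and $\E_k$ from the subalgebra generated by the
generators of $H$ other than $x$. For $\alpha\in\E$ we put
$\phi(\alpha)=f(x\alpha)$.

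\medskip
\noindent\emph{Step 3. $\phi(\E_2)=0$.}
First, $\phi(Y)=\tr(X^3(XY-YX))=0$. Next put $t_i=\tr(e_iY)$, so that
$t_i=t_{4-i}$. Multiply (\ref{e1}), (\ref{e2}) and (\ref{e3}) by $Y$ and take
traces. Using Step 1 in the third equation, we get
\begin{align*}
2t_0+2t_1+t_2&=0,\\
6t_0-15t_1+10t_2&=0,\\
2t_0-8t_1+6t_2&=0.
\end{align*}
The determinant is $-70$, so all the $t_i$ vanish. Hence
\[
\phi(Y^2)=\tr(X^3(XY^2-2YXY+Y^2X))=2t_0-2t_1=0,
\]
and the claim follows from Lemma \ref{span}.

\medskip
\noindent\emph{Step 4. $\phi(\alpha Y)=\phi(Y\alpha)$ for all $\alpha\in\E$.}
The derivation $x\mapsto x\alpha$ sends $\tr(X^4)$ to $4\phi(\alpha)$. The
commutator of the derivations $x\mapsto x\alpha$ and $x\mapsto x\beta$ is
$x\mapsto x[\beta,\alpha]$. So the kernel $N$ of $\phi$ is closed under
commutators. Modulo $\E_2$ we have
\[
[Y^2,YZ]\equiv2Y^2[Y,Z],\qquad[Y^3,Z]\equiv3Y^2[Y,Z].
\]
Since $N$ contains $\E_2$, it contains $[Y^3,Z]$, and hence $[\E_3,Z]$. By
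Lemma \ref{span} it therefore contains
\[
[\alpha,[Y,Z]]=[[\alpha,Y],Z]-[[\alpha,Z],Y]
\]
for every $\alpha\in\E$. Lemma \ref{cancel} now gives $\phi([\alpha,Y])=0$.

\medskip
It follows that $f(x\alpha Y\beta)=f(xY\beta\alpha)$ whenever $\alpha$ and
$\beta$ are products, possibly empty, of the operators of new generators.
Substituting $x$ for $y$ gives $f(x\alpha X\beta)=0$. The elements
$x\alpha X\beta$, with arbitrary substitutions for the new generators, span
$I_2$. So $f(I_2)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We now know that $d=4$, so in Section 5 we may take $g=aT^4$, where $a$ and
$t$ are generators. Then $\tr(Y)=a(T^4Y-YT^4)$, and Lemma \ref{trace}(ii)
shows that $X^4Y=YX^4$ for all $x,y\in L$. It follows that
$[a,yX^4]=[a,y]X^4$, so that $e_0=e_4=\ad(yX^4)$. Equations (\ref{e1}),
(\ref{e2}) and (\ref{e3}) become
\[
e_1+e_2+e_3=-2e_4,\quad 10e_1-10e_2+5e_3=6e_4,\quad 4e_1-6e_2+4e_3=e_4.
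\]
Hence $e_2=-\frac{9}{10}e_4$, and
\[
XYX^3=\tfrac12X^4Y,\qquad X^3YX=-\tfrac85X^4Y.
\]
We use these identities to evaluate one word in two ways:
\[
-\tfrac85X^4Y^4=(X^3YX)Y^3=X^3(YXY^3)=\tfrac12X^4Y^4.
\]
So $21X^4Y^4=0$. By Lemma \ref{cancel} this forces $X^4=0$, whereas $L$ is not
4-Engel. This contradiction shows that every 5-Engel Lie algebra over $F$ is
nilpotent. Applying this to the free one of countable rank, we get a bound on
the class in each characteristic allowed by the theorem.

It remains to make the bound uniform. Consider the free Lie ring of rank $n$
in the variety defined by
\begin{equation}\label{lin}
\sum_{\pi\in\mathrm{Sym}(5)}[x,y_{1\pi},y_{2\pi},y_{3\pi},y_{4\pi},y_{5\pi}]=0,
\end{equation}
and let $M_n$ be its multilinear component of weight $n$. This is a finitely
generated abelian group, and $M_n\otimes F=0$ if and only if all 5-Engel Lie
algebras over $F$ have class less than $n$. By the case of characteristic
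zero, $M_n$ is finite for some $n$. This $n$ serves for all primes $p>7$ which
do not divide $|M_n|$. Only finitely many primes $p>7$ remain, and each has a
bound of its own. We let $c$ be the largest of all these bounds.
\end{proof}

\section{Locally nilpotent 5-Engel groups}

We deduce Theorem \ref{groups} from the standard fact that the associated Lie
ring of a 5-Engel group satisfies (\ref{lin}). (See \cite{survey} for a survey
of Engel groups.) A finitely generated nilpotent $p$-group is finite, so it is
enough to consider a finite 5-Engel $p$-group $G$ with $p>7$.

By Theorem \ref{main} we have $M_{c+1}=pM_{c+1}$, and so $M_{c+1}$ is finite
of order prime to $p$. Every product of weight $c+1$ in the associated Lie
ring of $G$ lies in a homomorphic image of $M_{c+1}$, and also has $p$-power
order. So all these products are zero, and $G$ has class at most $c$.

\end{document}
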